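\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathsf{H}_{{\rm N},\phi}}
\newcommand{\Th}{\Theta_0}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\sd}{\sigma_{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the existence of magnetic bound states on wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner, Lotoreichik, and P\'erez-Obiol proved that the magnetic Neumann Laplacian on a planar wedge has an eigenvalue below its essential spectrum for apertures $\phi\lesssim0.583\pi$, and, with the help of a computer, for $\phi\lesssim0.595\pi$. We give a short proof for all $\phi<\frac\pi2+\arctan\frac13\approx0.602\pi$. The test function is the edge state of one side of the wedge plus a single explicit correction. Two Cauchy--Schwarz inequalities decide the sign of its energy, and no numerical input is needed. As a supplement, the same energy formula removes the numerical input from the recent theorem of Kachmar and Sundqvist, which covers all $\phi<\pi$.
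\end{abstract}

\maketitle

\section{Introduction}

When a strong magnetic field applied to a superconductor is lowered, superconductivity first appears at the boundary of the sample. Whether it prefers a corner to a smooth part of the boundary is decided by a model operator, the \emph{magnetic Neumann Laplacian on a wedge}. The corner is preferred if this operator has an eigenvalue below the ground state energy $\Th$ of the half-plane; see the monograph~\cite{FH}.

Such a bound state was conjectured for every aperture $\phi\in(0,\pi)$, with numerical support from~\cite{BDMV07}. It was found for the right angle in~\cite{J01,Pa02}, and for $\phi\lesssim0.511\pi$ in~\cite{B03,B05}. Exner, Lotoreichik, and P\'erez-Obiol~\cite{ELP18} reached $\phi\lesssim0.583\pi$. They multiplied a Gaussian by a phase polynomial in the radius, and optimised the phase by solving a system of differential equations. A larger system, treated by computer, gave $\phi\lesssim0.595\pi$.

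Apertures close to $\pi$ were handled in~\cite{BFKR24}, and Kachmar and Sundqvist~\cite{KS26} recently proved the whole conjecture. They glue the edge states of the two sides along the bisector by means of a phase correction. The resulting energy is evaluated with moments of the de~Gennes ground state up to order four, and its sign is read off from the computer-certified constants of~\cite{B12}. For $\phi\le\pi/2$ they quote~\cite{ELP18}.

In this paper we show that the main theorem of~\cite{ELP18}, including its computer-assisted extension, needs much less. We use the edge state of \emph{one} side on the whole wedge, so there is nothing to glue. Only the first two moments of the de~Gennes ground state enter, and the value of $\Th$ is never used. The separate results of~\cite{ELP18} on Robin conditions and $\delta$-interactions are not considered here.

Section~\ref{sec:op} introduces the operator and recalls the standard facts we use. The results are stated and discussed in Section~\ref{sec:main}. Section~\ref{sec:proof} contains the entire proof of the main theorem. Section~\ref{sec:wide} and Appendix~\ref{app} form a supplement on the remaining apertures, and the main theorem does not depend on them.

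\section{Magnetic Hamiltonian on a wedge}\label{sec:op}

The wedge of aperture $\phi\in(0,\pi)$ is
\[
  \Omega_\phi:=\{x\in\dR^2\colon x_2>0,\ x_1>x_2\cot\phi\}.
\]
Put $\bfA(x):=\frac12(-x_2,x_1)^\top$ and $\nabla_\bfA:=\ii\nabla+\bfA$. Let $\Op$ be the self-adjoint operator in $L^2(\Omega_\phi)$ associated with the form $\|\nabla_\bfA u\|^2$ on
\[
  H^1_\bfA(\Omega_\phi):=\{u\in L^2(\Omega_\phi)\colon\nabla_\bfA u\in L^2(\Omega_\phi;\dC^2)\}.
\]
It is non-negative. Its kernel is trivial, since $\nabla_\bfA u=0$ makes $|u|$ constant.

The \emph{de Gennes constant} $\Th$ is the minimum over $\xi\in\dR$ of the lowest eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\dR_+$ with the Neumann condition at $0$. By~\cite[Prop.~2.3]{B05}, $\inf\sigma_{\rm ess}(\Op)=\Th$. Hence $\Op$ has a discrete eigenvalue in $(0,\Th)$ as soon as the functional
\begin{equation}\label{eq:I}
  \cI_\phi[u]:=\int_{\Omega_\phi}\big(|\nabla_\bfA u|^2-\Th|u|^2\big)\dd x,
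  \qquad u\in H^1_\bfA(\Omega_\phi),
\end{equation}
takes a negative value.

We recall the following textbook facts from~\cite[Sec.~3.2]{FH}. The minimum defining $\Th$ is attained at $\xi:=\sqrt{\Th}$, and we fix this value from now on. The corresponding normalised ground state $f>0$ is smooth and decays rapidly with all its derivatives. With the notation
\[
  \tau:=t-\xi,\qquad \av{w}:=\int_0^\infty w(t)f(t)^2\dd t,
\]
it satisfies $f''=(\tau^2-\Th)f$, $f'(0)=0$, and the Feynman--Hellmann and virial identities
\begin{equation}\label{eq:mom}
  \av{\tau}=0,\qquad \av{\tau^2}=\|f'\|^2=\tfrac12\Th.
\end{equation}

Since $f$ is the ground state, the form
\[
  \frq[h]:=\int_0^\infty\big(|h'|^2+(\tau^2-\Th)|h|^2\big)\dd t,
  \qquad h,h',th\in L^2(\dR_+),
\]
is non-negative, and $\frq[f,h]=0$ for all such $h$. If $p$ is smooth and $p,p'$ grow at most polynomially, then the identity $|(pf)'|^2=|p'|^2f^2+(|p|^2f)'f'$ gives
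\begin{equation}\label{eq:gs}
  \frq[pf]=\av{|p'|^2}+\frq[f,|p|^2f]=\av{|p'|^2}.
\end{equation}

\section{Main results}\label{sec:main}

The question is for which apertures
\begin{equation}\label{eq:goal}
  \boxed{\sd(\Op)\cap(0,\Th)\ne\varnothing.}
\end{equation}
Set $\phi_\star:=\frac\pi2+\arctan\frac13$. Since $\arctan\frac13>\frac13-\frac1{81}>\frac\pi{10}$, we have $\phi_\star>0.6\pi$.

\begin{theorem}\label{thm1}
The relation~\eqref{eq:goal} holds for all $\phi\in(0,\phi_\star)$.
\end{theorem}

This contains the main theorem of~\cite{ELP18} and its extension to $\phi\lesssim0.595\pi$.\footnote{The hypothesis of that theorem (Theorem~3.3 in the arXiv version) can be written as $0<1-G(\phi)<\Th^2$, where $G(\phi)=\phi^{-1}\sum_{j=1}^2c_j\tanh(\mu_j\phi/2)$ with explicit constants $c_1\approx0.3198$, $c_2\approx1.5520$, $\mu_1\approx2.8584$, $\mu_2\approx0.6997$. The function $G$ is decreasing and $G(0.6\pi)\approx0.644<1-\Th^2\approx0.652$, so the hypothesis forces $\phi<0.6\pi$. These numbers serve only to compare the two statements.}

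The proof starts from the edge state of the half-plane $\{x_2>0\}$, which in a suitable gauge is just $f(x_2)$. On the wedge it solves the eigenvalue equation at energy $\Th$ and satisfies the boundary condition on one side. After a slow cut-off its energy~\eqref{eq:I} is $-\frac12f(0)^2\cot\phi$, which settles acute wedges. The edge state also carries a current across the other side, and a correction proportional to $\ii\tau f$ couples linearly to that current. This lowers the energy enough to reach $\phi_\star$.

Two ideas here have earlier sources. The restriction of the edge state to a subdomain of the half-plane was used as a test function by Colbois, L\'ena, Provenzano, and Savo~\cite{CLPS23}. Adding a localised correction to a slowly cut-off threshold solution is the device of Goldstone and Jaffe~\cite{GJ92} for bent waveguides.

The energy formula behind Theorem~\ref{thm1} also covers the other convex wedges.

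\begin{theorem}\label{thm2}
The relation~\eqref{eq:goal} holds for all $\phi\in[\phi_\star,\pi)$.
\end{theorem}

This statement is due to Kachmar and Sundqvist~\cite{KS26}. Our proof of it keeps their gluing along the bisector, which goes back to~\cite{CG21,BFKR24}. Because Theorem~\ref{thm1} takes care of the apertures near $\pi/2$, elementary inequalities can replace the certified numerics. Together, the two theorems prove the conjecture without a computer.

\section{Apertures below $\phi_\star$}\label{sec:proof}

\subsection{Two inequalities}
We abbreviate $m:=\xi f(0)^2$.

\begin{lemma}\label{lem:CS}
One has $\frac13\le\Th^2\le1-m$. In particular, $m\le\frac23$.
\end{lemma}

\begin{proof}
Both bounds are the Cauchy--Schwarz inequality for the pair $f'$, $tf$. In $L^2(\dR_+)$ we have, by integration by parts and~\eqref{eq:mom},
\[
  (f',tf)=-\tfrac12,\qquad \|f'\|^2=\tfrac12\Th,\qquad \|tf\|^2=\av{\tau^2}+\xi^2=\tfrac32\Th.
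\]
Hence $1\le3\Th^2$. Next, differentiating the equation for $f$ gives $-f'''+(\tau^2-\Th)f'=-2\tau f$, so that $\frq[f',h]=-2(\tau f,h)$ whenever $h(0)=0$. With~\eqref{eq:mom} and~\eqref{eq:gs} this yields
\[
  \frq[f',tf]=-\Th,\qquad \frq[f']=1-m,\qquad \frq[tf]=1.
\]
Since $\frq\ge0$, we get $\Th^2\le1-m$.
\end{proof}

\subsection{The test function}
Let $k:=\cot\phi$. The coordinates $s:=x_1-kx_2$, $t:=x_2$ map $\Omega_\phi$ onto the quadrant $s,t>0$ and have unit Jacobian. For $a,\eps>0$ and a complex-valued $p$ as in~\eqref{eq:gs}, define
\begin{equation}\label{eq:test}
  u_\eps:=e^{\ii\Phi}f(t)\big(e^{-\eps s}+p(t)e^{-as}\big),
  \qquad \Phi:=\tfrac12x_1x_2-\xi x_1.
\end{equation}
The decay of $f$ ensures that $u_\eps\in H^1_\bfA(\Omega_\phi)$.

\begin{lemma}\label{lem:energy}
As $\eps\to0+$, the energy $\cI_\phi[u_\eps]$ converges to
\[
  \cJ:=-\frac k2f(0)^2|1+p(0)|^2-\av{k\Re p'+2\tau\Im p}
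  +\frac{\av{|p'|^2}}{2a}+\frac a2(1+k^2)\av{|p|^2}.
\]
\end{lemma}

\begin{proof}
Put $h:=pf$ and $v:=fe^{-\eps s}+he^{-as}$. Since $\bfA-\nabla\Phi=(-\tau,0)^\top$, we have $|\nabla_\bfA u_\eps|^2=|\ii v_s-\tau v|^2+|v_t-kv_s|^2$. Expanding the squares gives
\[
  \cI_\phi[u_\eps]=\int_0^\infty\Big(\frq[v]+(1+k^2)\|v_s\|^2
  +2\Im(v_s,\tau v)-2k\Re(v_s,v_t)\Big)\dd s,
\]
where $\frq$, the norm, and the inner product (linear in its first entry) act in the variable~$t$.

By~\eqref{eq:gs} and $\frq[f,\cdot]=0$, we have $\frq[v]=\av{|p'|^2}e^{-2as}$. Also $\int_0^\infty\|v_s\|^2\dd s\to\frac a2\av{|p|^2}$. This accounts for the last two terms of $\cJ$. For $L=\tau$ and $L=\partial_t$, integrating the exponentials gives
\[
  2\int_0^\infty(v_s,Lv)\dd s\longrightarrow-(f,Lf)-2(h,Lf)-(h,Lh).
\]
For $L=\tau$ the imaginary part of the limit is $-2\av{\tau\Im p}$. For $L=\partial_t$ its real part is
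\[
  -\int_0^\infty\Big(\tfrac12(f^2)'+(f^2)'\Re p+\tfrac12(|h|^2)'\Big)\dd t
  =\tfrac12f(0)^2|1+p(0)|^2+\av{\Re p'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
It suffices to make $\cJ$ negative. If $\phi<\frac\pi2$, then $k>0$, and $p=0$ gives $\cJ=-\frac k2f(0)^2<0$.

If $\frac\pi2\le\phi<\phi_\star$, then $-\frac13<k\le0$, and we take
\[
  p=\frac{\ii\xi\tau}2-\frac16,\qquad a=\frac1\xi.
\]
By Lemma~\ref{lem:energy}, \eqref{eq:mom}, and $\xi^2=\Th$,
\[
  \xi\cJ=\frac{|k|m}2\Big(\frac{25}{36}+\frac{\Th^2}4\Big)-\frac{\Th^2}2+\frac{\Th^2}8
  +\frac{1+k^2}2\Big(\frac1{36}+\frac{\Th^2}8\Big).
\]
Here $\frac12(1+k^2)<\frac59$, and $\frac12|k|m<\frac19$ by Lemma~\ref{lem:CS}. Therefore, by the same lemma,
\[
  \xi\cJ<\frac5{54}\big(1-3\Th^2\big)\le0.\qedhere
\]
\end{proof}

\section{The remaining apertures}\label{sec:wide}

Let $g:=\frac12t^2-\xi t=\frac12(\tau^2-\Th)$, so that $g(0)=0$ and $g'=\tau$. In this section we use the additional facts
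\begin{equation}\label{eq:extra}
  f'\le0,\qquad \Th^2\le\tfrac12\le m,\qquad
  \av{\tau g}=\tfrac1{12}f(0)^2,\qquad \av{g^2}\le\tfrac3{32},
\end{equation}
which are proved in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We apply Lemma~\ref{lem:energy} on the half-wedge $\Omega_{\phi/2}$. Thus now
\[
  0<k=\cot\tfrac\phi2\le k_\star:=\cot\tfrac{\phi_\star}2=\tfrac13(\sqrt{10}-1),
\]
and we choose
\[
  p=e^{-\ii kg}-1,\qquad a=\frac4{3\xi}.
\]
On the bisector $\{s=0\}$ of $\Omega_\phi$ we have $\Phi=kg$, so $u_\eps=f$ is real there. Let $R$ be the reflection in the bisector. The rule $u_\eps(Rx):=\overline{u_\eps(x)}$ extends $u_\eps$ to a continuous, piecewise smooth function on $\Omega_\phi$. Since $\bfA(Rx)=-R\bfA(x)$, both $|u_\eps|$ and $|\nabla_\bfA u_\eps|$ are invariant under $R$. Hence the extension lies in $H^1_\bfA(\Omega_\phi)$ and $\cI_\phi[u_\eps]=2\cI_{\phi/2}[u_\eps]$. It is again enough to show that $\cJ<0$.

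Put $S:=|p|^2=2-2\cos(kg)\le k^2g^2$. Then
\[
  p(0)=0,\qquad |p'|^2=k^2\tau^2,\qquad
  k\Re p'+2\tau\Im p=-\Big(\frac k2+\frac1k\Big)S'.
\]
Integrating by parts twice and using~\eqref{eq:extra}, we find
\[
  \av{S'}=-\int_0^\infty S\,(f^2)'\dd t\le-k^2\int_0^\infty g^2(f^2)'\dd t
  =2k^2\av{\tau g}=\frac{k^2}6f(0)^2.
\]
Lemma~\ref{lem:energy} and~\eqref{eq:extra} now give
\[
  \frac{\xi\cJ}k\le-\frac{4-k^2}{12}\,m+\frac{3k}{16}\Th^2+\frac23k(1+k^2)\av{g^2}
  \le\frac{6k^3+4k^2+15k-16}{96}.
\]
The last numerator increases with $k>0$. Since $3k_\star^2+2k_\star=3$, its value at $k_\star$ is $21k_\star-16=7\sqrt{10}-23<0$.
\end{proof}

\appendix
\section{Further properties of the de Gennes ground state}\label{app}

We prove~\eqref{eq:extra}. The monotonicity of $f$ and the moment identities below are classical, cf.~\cite{FH,KS26}, and are derived here for completeness.

The function $f''=2gf$ is negative on $(0,2\xi)$ and positive on $(2\xi,\infty)$. As $f'$ vanishes at $0$ and at infinity, it follows that $f'\le0$. Put $n:=f^2$. The positive measure $-n'\dd t$ has moments $f(0)^2$, $1$, and $2\xi$ of orders $0$, $1$, and $2$. The Cauchy--Schwarz inequality gives $1\le2m$, and then $\Th^2\le\frac12$ by Lemma~\ref{lem:CS}.

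The equation for $f$ implies $n'''=8gn'+4\tau n$ and $n'(0)=n''(0)=0$. Multiplying by a polynomial $P$ and integrating by parts, we obtain
\[
  \av{8gP'+4\tau P-P'''}=P''(0)f(0)^2.
\]
For $P=g$ this reads $12\av{\tau g}=f(0)^2$. For $P=\tau g$ we have $P'=3g+\Th$ and $\tau P=(2g+\Th)g$, so it reads $\av{32g^2+12\Th g}=3-3m$. Since $\av{g}=-\frac14\Th$ by~\eqref{eq:mom}, we conclude that
\[
  32\av{g^2}=3\big(1-m+\Th^2\big)\le3.
\]

\begin{thebibliography}{BDMV07}

\bibitem[B03]{B03}
V.~Bonnaillie, \emph{Analyse math\'ematique de la supraconductivit\'e dans un domaine \`a coins: m\'ethodes semi-classiques et num\'eriques}, PhD thesis, Universit\'e Paris XI, Orsay, 2003.

\bibitem[B05]{B05}
V.~Bonnaillie, On the fundamental state energy for a Schr\"odinger operator with magnetic field in domains with corners, \emph{Asymptot. Anal.} \textbf{41} (2005), 215--258.

\bibitem[B12]{B12}
V.~Bonnaillie-No\"el, Harmonic oscillators with Neumann condition on the half-line, \emph{Commun. Pure Appl. Anal.} \textbf{11} (2012), 2221--2237.

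\bibitem[BDMV07]{BDMV07}
V.~Bonnaillie-No\"el, M.~Dauge, D.~Martin, and G.~Vial, Computations of the first eigenpairs for the Schr\"odinger operator with magnetic field, \emph{Comput. Methods Appl. Mech. Eng.} \textbf{196} (2007), 3841--3858.

\bibitem[BFKR24]{BFKR24}
V.~Bonnaillie-No\"el, S.~Fournais, A.~Kachmar, and N.~Raymond, Discrete spectrum of the magnetic Laplacian on perturbed half-planes, \emph{Bull. Lond. Math. Soc.} \textbf{56} (2024); arXiv:2208.13646.

\bibitem[CLPS23]{CLPS23}
B.~Colbois, C.~L\'ena, L.~Provenzano, and A.~Savo, Geometric bounds for the magnetic Neumann eigenvalues in the plane, \emph{J. Math. Pures Appl.} \textbf{179} (2023); arXiv:2305.02686.

\bibitem[CG21]{CG21}
M.~Correggi and E.\,L.~Giacomelli, Almost flat angles in surface superconductivity, \emph{Nonlinearity} \textbf{34} (2021), 7633--7661.

\bibitem[ELP18]{ELP18}
P.~Exner, V.~Lotoreichik, and A.~P\'erez-Obiol, On the bound states of magnetic Laplacians on wedges, \emph{Rep. Math. Phys.} \textbf{82} (2018), 161--185; arXiv:1703.03667.

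\bibitem[FH]{FH}
S.~Fournais and B.~Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, Boston, 2010.

\bibitem[GJ92]{GJ92}
J.~Goldstone and R.\,L.~Jaffe, Bound states in twisting tubes, \emph{Phys. Rev. B} \textbf{45} (1992), 14100--14107.

\bibitem[J01]{J01}
H.~Jadallah, The onset of superconductivity in a domain with a corner, \emph{J. Math. Phys.} \textbf{42} (2001), 4101--4121.

\bibitem[KS26]{KS26}
A.~Kachmar and M.~Sundqvist, Bound states for the magnetic Neumann Laplacian in planar sectors, arXiv:2607.12600 (2026).

\bibitem[Pa02]{Pa02}
X.-B.~Pan, Upper critical field for superconductors with edges and corners, \emph{Calc. Var. Partial Differential Equations} \textbf{14} (2002), 447--482.

\end{thebibliography}

\end{document}
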